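\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\aut}{\mathrm{Aut}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Umbilical points and $U(1)$-actions]{A short proof of the existence of umbilical points on three dimensional CR manifolds with $U(1)$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern and Moser asked which compact, strictly pseudoconvex CR manifolds of dimension three have umbilical points. Ebenfelt and Son proved that such points exist if $U(1)$ acts freely and transversally with a quotient other than a torus. We give a short proof of their theorem which uses neither a realization of the manifold in a holomorphic line bundle, nor a formula for Cartan's tensor, nor an index computation. In the absence of umbilical points, a level set of Cartan's tensor is a double cover of the quotient, and it carries a tautological vector field without zeros. We also give short proofs of their index formula and of their theorem on manifolds with additional symmetries.
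\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a smooth, connected, strictly pseudoconvex CR manifold of dimension three. The first local invariant that distinguishes $M$ from the sphere $S^3\subset\bC^2$ is a sixth order tensor $Q$ discovered by E.~Cartan \cite{Cartan}. Its zeros are the {\it umbilical points} of $M$. Chern and Moser \cite{CM} raised the problem of their existence when $M$ is compact.

The answer depends on $M$, even for hypersurfaces in $\bC^2$. Huang and Ji \cite{HJ} found umbilical points on all real ellipsoids, and Ebenfelt and Zaitsev \cite{EZ} found them on generic almost circular perturbations of the sphere. On the other hand, Ebenfelt, Son and Zaitsev \cite{ESZ} exhibited $3$-tori in $\bC^2$ without umbilical points, and a recent preprint of Wang and Yue \cite{WY} constructs strongly convex examples. This note concerns the existence theorems of Ebenfelt and Son \cite{ES}, in which a circle symmetry is assumed. We start with the most concrete one. A domain $\Omega\subset\bC^2$ is {\it complete circular} if $\zeta\Omega\subset\Omega$ whenever $|\zeta|\leq1$.

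\begin{theorem}[{\cite[Theorem 1.1]{ES}}]\label{Circ}
A smooth, compact, strictly pseudoconvex hypersurface bounding a complete circular domain in $\bC^2$ contains a circle of umbilical points.
\end{theorem}

In general, an action of $U(1)$ on $M$ by CR automorphisms is called {\it transverse} if its generator nowhere lies in the complex tangent plane. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{ES}}]\label{Main}
Suppose that $U(1)$ acts freely and transversally, by CR automorphisms, on a compact, strictly pseudoconvex CR manifold $M$ of dimension three. Then either $X:=M/U(1)$ is a torus, or some orbit consists of umbilical points.
\end{theorem}

The proof in \cite{ES}, also outlined in the survey \cite{Eb}, is the only one known to us. It has three steps. First, $M$ is realized as the unit circle bundle of a positive holomorphic line bundle, by a result of Epstein \cite{Ep}. Next, an explicit formula for $Q$ in terms of the bundle metric is used to construct a quadratic differential on $X$, which vanishes, and may fail to be smooth, below the umbilical orbits. Finally, a curvature form is integrated over the complement of small disks about these zeros. This gives an index formula, of which the theorem is a corollary.

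Our proof dispenses with these steps. We regard Cartan's tensor as a function on complex tangent vectors. Being invariant, it is also a function on $TX$. If there are no umbilical points, then the vectors on which this function equals $1$ form a double cover of $X$. Each point of this cover is itself a nonzero tangent vector, so the cover has a vector field without zeros, and $\chi(X)=0$. Two classical facts enter: the transformation rule that makes $Q$ a tensor, which is quoted in \cite{ES} as well, and Poincar\'e's theorem that a closed surface with a nowhere vanishing vector field has Euler characteristic zero.

The insight that $\chi(X)$ obstructs the nonvanishing of $Q$ belongs to Ebenfelt and Son. The normalization $Q=1$, which determines a frame up to sign, goes back to Cartan and is used in \cite{CM} and in \cite[Section 3]{ES}. The description of $Q$ as a quartic on the contact plane is also known; cf.\ \cite{BJ}. What we add is that these facts give the theorem directly. The same point of view gives the index formula of \cite{ES} in a few lines (Theorem \ref{Index} below), as well as the following result, in which tori are allowed.

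\begin{theorem}\label{Sym}
Let $M$ be a compact, strictly pseudoconvex CR manifold of dimension three with an everywhere transverse infinitesimal CR automorphism $T$. If the group $\aut(M)$ of CR automorphisms has dimension at least two, then some orbit of $T$ consists of umbilical points.
\end{theorem}

When $T$ generates a free $U(1)$-action, this is \cite[Theorem 1.4]{ES}. The proof there combines Theorem \ref{Main}, Lee's theorem on noncompact automorphism groups, Cartan's classification of homogeneous CR manifolds, and a computation on the torus. We need none of these. We subtract a multiple of $T$ from a second infinitesimal automorphism so as to create a zero, which is impossible if there are no umbilical points.

We close the introduction with the hypotheses of Theorem \ref{Main}. Transversality cannot be omitted, by \cite[Example 1.5]{ES}. Whether the torus is a true exception was left open in \cite{ES}. A periodic function from \cite[Lemma 4]{WY}, whose use there was motivated by \cite{AU}, shows that it is. The following example relies on formulas from \cite{ES} and plays no role in our proofs.

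\begin{example}
Let $D=\partial/\partial z$, where $z=x+iy$. By \cite[Section 4.3]{ES}, each smooth, real, doubly periodic function $u$ gives rise to a strictly pseudoconvex circle bundle over a torus, whose umbilical orbits lie over the zeros of
$$
Pu=e^{2u}D\big(e^{-u}D(e^{-u}D\bar Du)\big).
$$
The function $F=\cos x+\cos y+\sin x\sin y+\frac14\sin2x\sin2y$ of Wang and Yue satisfies
$$
-16D^3\bar DF=\cos y-\cos x-4i(\cos x\cos y+4\cos2x\cos2y).
$$
Where the real part vanishes, the expression in parentheses equals $\cos^2x+4\cos^22x>0$. Hence $D^3\bar DF$ is bounded away from zero. Since $P(\epsilon F)=\epsilon D^3\bar DF+O(\epsilon^2)$ uniformly, the bundle given by $u=\epsilon F$ has no umbilical points for small $\epsilon>0$.
\end{example}

Section \ref{prelim} contains the preliminaries, and Section \ref{indexsec} treats the index formula. The three theorems above are proved in Section \ref{proofs}, which does not depend on Section \ref{indexsec}.

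\section{Preliminaries}\label{prelim}

\subsection{Cartan's tensor as a function on tangent vectors}
Let $H\subset TM$ be the bundle of complex tangent planes. It is a contact structure, and its complex structure $J$ makes it a complex line bundle. A local {\it CR coframe} consists of a real $1$-form $\theta$ with kernel $H$ and a complex $1$-form $\theta^1$, complex linear on $H$, such that $d\theta\equiv i\theta^1\wedge\overline{\theta^1}$ modulo $\theta$.

Cartan's tensor assigns to each CR coframe a smooth complex function $Q$, compatibly with pullback by local CR diffeomorphisms. Any two coframes, and their functions, are related by
\begin{equation}\label{rule}
\tilde\theta=|\lambda|^2\theta,\qquad
\tilde\theta^1=\lambda(\theta^1+\mu\theta),\qquad
\tilde Q=\frac{Q}{\lambda^3\bar\lambda},
\end{equation}
where $\lambda$ and $\mu$ are smooth complex functions and $\lambda$ has no zeros. See \cite{Cartan}, \cite{CM}, or \cite[pp.~126, 140]{Ja}; our convention is that of \cite{ES} and is conjugate to that of \cite{Ja}. A point $p$ is umbilical if $Q(p)=0$. We shall use nothing else about $Q$.

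By \eqref{rule}, the expression
$$
\cQ(v):=Q(p)\,\theta^1(v)^3\,\overline{\theta^1(v)},\qquad v\in H_p,
$$
does not depend on the coframe. It therefore defines a smooth function $\cQ\colon H\to\bC$ that is invariant under CR automorphisms and satisfies
\begin{equation}\label{hom}
\cQ(\lambda v)=\lambda^3\bar\lambda\,\cQ(v),\qquad\lambda\in\bC.
\end{equation}
The point $p$ is umbilical exactly when $\cQ$ vanishes on $H_p$. In particular, CR automorphisms preserve the umbilical set, so in each theorem of the introduction it suffices to find one umbilical point.

\begin{lemma}\label{two}
Near a non-umbilical point, there is a smooth, nowhere vanishing section $e$ of $H$ such that the solutions of $\cQ(v)=1$ are exactly $v=\pm e$.
\end{lemma}

\begin{proof}
Take a nonvanishing local section $s$ of $H$, and write $\cQ(s)=r\exp(i\alpha)$ with $r>0$ and $\alpha$ real and smooth. By \eqref{hom}, we have $\cQ(\lambda s)=1$ if and only if $\lambda=\pm r^{-1/4}\exp(-i\alpha/2)$.
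\end{proof}

\subsection{The quotient surface}\label{quot}
Let $M$ and the action be as in Theorem \ref{Main}. Since the action is free, $X$ is a closed, connected surface and $\pi\colon M\to X$ is a submersion. Since it is transverse, each map
$$
\pi_*\colon H_p\to T_{\pi(p)}X
$$
is an isomorphism. We use it to carry $J$ and $\cQ$ to $T_{\pi(p)}X$. The result does not depend on the choice of $p$ in its orbit, because the action preserves $\pi$, $J$ and $\cQ$. It is smooth on $X$, because $\pi$ has smooth local sections. Thus $TX$ becomes a complex line bundle, so that $X$ is oriented, and we obtain a smooth function $q\colon TX\to\bC$ with $q(\pi_*v)=\cQ(v)$ for all $v\in H$.

\subsection{Vector fields on surfaces}
The Poincar\'e--Hopf theorem \cite[\S6]{Mi} states that the indices of a vector field with isolated zeros on a closed surface $S$ add up to $\chi(S)$. For Theorem \ref{Main} we need only the case of an oriented surface and a field without zeros. This case is also immediate from the Gauss--Bonnet formula: the field gives a global orthonormal frame, whose connection form $\omega$ satisfies $2\pi\chi(S)=-\int_Sd\omega=0$.

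\section{The index formula for isolated umbilical orbits}\label{indexsec}

We keep the setting of Section \ref{quot}. If a complex function $f$ on $X$ has an isolated zero at $x$, we write $\deg_xf$ for its winding number along a small, positively oriented circle about $x$. The {\it index} of an isolated umbilical orbit $O=\pi^{-1}(x)$ is
$$
\iota(O):=-\tfrac12\deg_xq(s),
$$
where $s$ is any vector field near $x$ with $s(x)\neq0$. By \eqref{hom}, another choice of $s$ multiplies $q(s)$ by a function without zeros near $x$, and so gives the same index. To compare with \cite{ES}, choose a small surface in $M$ transverse to $O$, and let $s$ be the projection of the section of $H$ along this surface on which $\theta^1=1$. Then $q(s)$ is the restriction of $Q$ to the surface, so the two definitions agree.

\begin{theorem}[{\cite[Theorem 3.1]{ES}}]\label{Index}
If the umbilical set consists of finitely many orbits $O_1,\dots,O_n$, then $\sum_k\iota(O_k)=\chi(X)$.
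\end{theorem}

\begin{proof}
Let $x_k=\pi(O_k)$. Choose a vector field $Y$ on $X$ with finitely many zeros $y_j$, all different from the $x_k$. The function $f:=q(Y)$ is defined on all of $X$ and vanishes exactly at the $x_k$ and the $y_j$. By definition, $\deg_{x_k}f=-2\iota(O_k)$. Near $y_j$, write $Y=\lambda s$ with $s$ nonvanishing. Then $f=|\lambda|^2\lambda^2q(s)$ with $q(s)\neq0$, so $\deg_{y_j}f=2\ind_{y_j}Y$. The form $df/f$ is closed away from the zeros, so the winding numbers add up to zero by Stokes' theorem. Hence
$$
\sum_k\iota(O_k)=\sum_j\ind_{y_j}Y=\chi(X).\qedhere
$$
\end{proof}

A similar count of winding numbers, for a global function representing $Q$ on a hypersurface in $\bC^2$, appears in \cite[Section 4]{EZ}.

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem $\ref{Main}$]
Suppose that $M$ has no umbilical points, and let
$$
S:=\{v\in TX\colon q(v)=1\}.
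$$
By Lemma \ref{two}, $S$ is locally the union of two disjoint smooth sections of $TX$. Hence the projection $\sigma\colon S\to X$ is a two-sheeted covering, and $S$ is a closed, oriented surface, possibly disconnected. Each $v\in S$ is a nonzero vector in $T_{\sigma(v)}X$, so
$$
v\longmapsto(d\sigma_v)^{-1}(v)\in T_vS
$$
is a smooth vector field on $S$ without zeros. Therefore $2\chi(X)=\chi(S)=0$, and the closed, connected, oriented surface $X$ is a torus.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Circ}$]
We check the hypotheses of Theorem \ref{Main} for the free action $z\mapsto e^{it}z$. Let $\rho$ be a defining function of the domain, negative inside, and let $M$ be a boundary component containing a point farthest from the origin. The Levi form of $\rho$ is positive at that point, hence on all of $M$.

For $z\in M$, the function $h(\zeta):=\rho(\zeta z)$ is zero for $|\zeta|=1$ and nonpositive for $|\zeta|\leq1$. If $iz\in H_z$, then $dh(1)=0$, and in polar coordinates we get $\Delta h(1)=h_{rr}(1)\leq0$. This contradicts the positivity of the Levi form on $H_z=\bC z$. Thus the action is transverse, and $\bC z\cap T_zM=\bR\,iz$. It follows that $z\mapsto[z]$ induces a local diffeomorphism $X\to\bC\bP^1$. As $X$ is compact, this is a covering, so $X$ is a sphere.
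\end{proof}

The last proof combines two standard arguments, which we give in full. One recovers a contact vector field from its Hamiltonian \cite[Section 2.3]{Ge}. The other shows that a nontrivial infinitesimal automorphism of a frame has no zeros \cite[Chapter I]{Ko}.

\begin{proof}[Proof of Theorem $\ref{Sym}$]
Let $\theta$ be the contact form with kernel $H$ and $\theta(T)=1$. Choose an infinitesimal CR automorphism $V$ that is not a constant multiple of $T$. Let $\theta(V)$ attain its maximum $c$ at $p$, and put $W:=V-cT$. The function $\theta(W)$ vanishes at $p$ together with its differential; in particular, $W_p\in H_p$. For every section $\xi$ of $H$, the bracket $[W,\xi]$ is again a section of $H$, and hence
$$
d\theta(W,\xi)=-\xi\big(\theta(W)\big),
$$
which is zero at $p$. Since $d\theta$ is nondegenerate on $H_p$, we conclude that $W_p=0$.

Suppose that $M$ has no umbilical points, and let $e$ be as in Lemma \ref{two}, near any zero of $W$. The flow of $W$ preserves the pair $\pm e$, so by continuity it preserves $e$ for small times. Thus $W$ commutes with $e$, $Je$ and $[e,Je]$. The local flows of these three fields therefore carry zeros of $W$ to zeros of $W$. The three fields form a frame, because $H$ is a contact structure, so the zero set of $W$ is open. It is also closed and contains $p$. Since $M$ is connected, $V=cT$, contrary to the choice of $V$.
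\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} N. Ando and M. Umehara, {\it A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, preprint (2026), arXiv:2610.34036.

\bibitem{BJ} G. Bor and H. Jacobowitz, {\it Left-invariant CR structures on 3-dimensional Lie groups}, Complex Anal. Synerg. {\bf 7} (2021), article 23.

\bibitem{Cartan} \'E. Cartan, {\it Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, I, Ann. Mat. Pura Appl. {\bf 11} (1933), 17--90; II, Ann. Scuola Norm. Sup. Pisa {\bf 1} (1932), 333--354.

\bibitem{CM} S.-S. Chern and J. K. Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math. {\bf 133} (1974), 219--271.

\bibitem{Eb} P. Ebenfelt, {\it The umbilical locus on the boundary of strictly pseudoconvex domains in $\bC^2$}, arXiv:1704.03283.

\bibitem{ES} P. Ebenfelt and D. N. Son, {\it Umbilical points on three dimensional strictly pseudoconvex CR manifolds. I. Manifolds with $U(1)$-action}, Math. Ann. {\bf 368} (2017), 537--560. Numbering as in arXiv:1508.02612.

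\bibitem{ESZ} P. Ebenfelt, D. N. Son and D. Zaitsev, {\it A family of compact strictly pseudoconvex hypersurfaces in $\bC^2$ without umbilical points}, Math. Res. Lett. {\bf 25} (2018), 75--84.

\bibitem{EZ} P. Ebenfelt and D. Zaitsev, {\it A new invariant equation for umbilical points on real hypersurfaces in $\bC^2$ and applications}, Comm. Anal. Geom. {\bf 27} (2019), 1549--1582. Numbering as in arXiv:1605.08709.

\bibitem{Ep} C. L. Epstein, {\it CR-structures on three dimensional circle bundles}, Invent. Math. {\bf 109} (1992), 351--403.

\bibitem{Ge} H. Geiges, {\it An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{HJ} X. Huang and S. Ji, {\it Every real ellipsoid in $\bC^2$ admits CR umbilical points}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1191--1204.

\bibitem{Ja} H. Jacobowitz, {\it An Introduction to CR Structures}, Math. Surveys Monogr. {\bf 32}, American Mathematical Society, 1990.

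\bibitem{Ko} S. Kobayashi, {\it Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{Mi} J. Milnor, {\it Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem{WY} Z. Wang and C. Yue, {\it Three spheres without CR umbilics}, preprint (2026), arXiv:2612.24659.

\end{thebibliography}

\end{document}
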